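# One-particle reducible contributions to the scalar and spinor propagators in the constant-field limit, to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edwards and Schubert obtained a one-particle reducible correction to the charged propagator in a constant field by assigning an isotropic value to a zero-momentum photon exchange. We calculate this correction as the limit of a field that varies on a scale $L\to\infty$, for scalar and spinor QED, at any field strength and for any number of one-loop tadpoles. Each order converges with an error $O(1/L)$, and the limits sum to a shift of the field. At one loop the limit is the Edwards-Schubert term plus a dipole integral of the same size, which can take any value. For a solenoid the one-loop term is doubled, and we give all orders in closed form. In a strong magnetic field the leading logarithm is independent of the field profile, and is twice the accepted one.

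## 1 Introduction

The Euler-Heisenberg Lagrangian ('EHL') [1] and its scalar analogue [2] give the one-loop response of the vacuum to a constant field. In Euclidean space, after on-shell renormalization, both have the form

$$
\mathcal L(F)=\frac1{16\pi^2}\int_0^\infty\frac{dT}{T^3}\,e^{-m^2T}\Big[w(eTF)-w(0)+\frac c2\,e^2T^2|F|^2\Big], \tag{1.1}
$$

where

$$
w_{\rm scal}(\mathcal Z)={\det}^{-\frac12}\Big[\frac{\sin\mathcal Z}{\mathcal Z}\Big],\quad c_{\rm scal}=\frac13,\qquad
w_{\rm spin}(\mathcal Z)=-2\,{\det}^{-\frac12}\Big[\frac{\tan\mathcal Z}{\mathcal Z}\Big],\quad c_{\rm spin}=\frac43 .
$$

We use the scalar product $F\cdot G=\frac12F_{\mu\nu}G_{\mu\nu}$ on two-forms, and call the gradient $M=\nabla_F\mathcal L$ the magnetization. In components, $M_{\mu\nu}=2\,\partial\mathcal L/\partial F_{\mu\nu}$.

Tadpoles were long omitted from constant-field calculations [3]. Gies and Karbstein [4] noticed that the pole of the photon propagator can compensate the vanishing of the induced current, and found a one-particle reducible ('1PR') term in the two-loop EHL. It is evaluated with the rule

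$$
\int d^4k\,\delta^4(k)\,\frac{k_\mu k_\nu}{k^2}=\frac14\,\delta_{\mu\nu}. \tag{1.2}
$$

From this rule Edwards and Schubert [5] derived a one-loop correction to the scalar propagator $D(F)$,

$$
D^{(1)\rm 1PR}=\tfrac12M(F)\cdot\nabla_FD(F). \tag{1.3}
$$

It was extended to spinors in [6], iterated to higher loops in [7], and evaluated in magnetic fields in [8]. The same rule enters the strong-field and large-$N$ resummations of the EHL [9, 10], and recent work on photon-graviton mixing [11]. The sign and size of the reducible terms in the EHL have been disputed [12].

Since $k_\mu k_\nu/k^2$ has no limit at $k=0$, eq. (1.2) is a prescription. In this paper we do without it. We take a background

$$
F^{\rm ext}_{\mu\nu}(x)=f_{\mu\nu}(\epsilon x),\qquad \epsilon=1/L,\qquad F\equiv f(0), \tag{1.4}
$$

and let $L\to\infty$ at the end. The *profile* $f(y)$ is a real closed two-form. It depends on $d=2$, $3$ or $4$ of the Euclidean coordinates, and is a Schwartz function of those. This includes all static magnetic fields that are smooth and rapidly decreasing, in space or in the cross-section of a solenoid.

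We consider all diagrams in which the open line carries trees of photons whose vertices are single charged loops. Each loop has $N$ flavours. At one loop this is the complete 1PR contribution, and at higher loops it is the leading one for large $N$ at fixed $N\alpha$ and $eF$ [10]. Our results are the following.

1. The sum $N^nD_n^L$ of the renormalized $n$-loop diagrams converges as $L\to\infty$, with an error $O(1/L)$. The limits are generated by $D(F_*)$, where
$$
F_*=f_*(0),\qquad f_*=f+N\,PM(f_*), \tag{1.5}
$$
and $P$ is the orthogonal projector onto closed two-forms.
2. At one loop, $\frac12M(F)$ in (1.3) is replaced by $\Delta=(PM(f))(0)$. This is not a function of $F$. Arbitrarily weak and distant additions to the profile can give it any value.
3. In a solenoid $\Delta=M(F)$, and all orders are given by the closed formula (4.4).
4. In a strong magnetic field $\Delta\sim M(F)$ for every profile, and the leading logarithms can be summed.

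Several ingredients are known. That tadpoles replace the background by a self-consistent total field is discussed in [10, 13]. Eq. (1.5) is the macroscopic Maxwell equation of Euler-Heisenberg theory. It was applied to dipoles in [14] and, in projector form, in [15]. The shape dependence of dipole integrals is familiar from demagnetizing factors [16]. Slowly varying fields were already considered in [4], and the slowly varying limit of the one-loop magnetic energy was proved in [17]. What we add is a controlled limit for the reducible propagator diagrams at every order, and the consequences 2–4 for the constant-field formulas.

## 2 Worldline derivation of the induced current

Throughout, $|y|$ refers to the $d$ coordinates on which the profile depends. We write $g\in S^a$ if $g$ is smooth and

$$
|\partial^Ig(y)|\le C_I(1+|y|)^{-a-|I|}
$$

for every multi-index $I$. A family is *bounded* in $S^a$ if the $C_I$ can be chosen uniformly. In estimates, lengths are measured in units of $1/m$, and constants never depend on $y$, $T$ or $\epsilon$.

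To generate loops with further photons attached, we need the current in a field $f^N(\epsilon x)$, where

$$
f^N=f+Ng_1+\dots+N^ng_n . \tag{2.1}
$$

Here the $g_k$ are real closed two-forms taken from a bounded subset of $S^{1/2}$. We shall need only Taylor coefficients at $N=0$.

### 2.1 Scalar QED

Let $K_T(x,x')$ be the kernel of $e^{-TH}$, with $H=-D^2$ and $D=\partial+ieA$. Its worldline representation [18] is the Feynman-Kac-Itô formula [19],

$$
K_T(x,x')=\frac{e^{-x_-^2/4T}}{(4\pi T)^2}\Big\langle e^{-ie\int A\circ dx}\Big\rangle,\qquad x(u)=x'+u\,x_-+\sqrt T\,q(u). \tag{2.2}
$$

Here $x_-=x-x'$, the symbol $\circ$ denotes the Stratonovich integral, and $q$ is a Brownian bridge on $[0,1]$ with

$$
\langle q_\mu(u)q_\nu(v)\rangle=2\delta_{\mu\nu}\big(\min(u,v)-uv\big).
$$

The effective action is $\Gamma=\int\frac{dT}Te^{-m^2T}\,{\rm Tr}\,e^{-TH}$, and the current is $j_\mu=\delta\Gamma/\delta A_\mu$.

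Factor the straight Wilson line out of (2.2). The remaining average is $W=\langle e^{-ie\Phi}\rangle$, where $\Phi$ is the flux between the path and the chord. From $\delta H=-ie(D\cdot\delta A+\delta A\cdot D)$ one finds

$$
\delta\,{\rm Tr}\,e^{-TH}=\frac{ieT}{(4\pi T)^2}\int d^4x\;\delta A_\mu\,(\partial_\mu-\partial'_\mu)W\Big|_{x'=x}. \tag{2.3}
$$

The operator $\partial_\mu-\partial_\mu'$ displaces the path by $2u-1$ in the direction $\mu$. A displacement changes the flux by $\int F_{\mu\nu}\,\delta x_\mu\circ dx_\nu$, and the chord does not contribute at $x=x'$. For the closed loop we evaluate $\Phi$ in Fock-Schwinger gauge centred at $x$. With $y=\epsilon x$ this gives the exact formula

$$
j_\mu(x)=e^2\int\frac{dT\,e^{-m^2T}}{(4\pi T)^2}\,\sqrt T\;h_\mu(y,\epsilon\sqrt T,T),\qquad h_\mu(y,\lambda,T)=\big\langle\psi_\mu\,e^{-ieT\varphi}\big\rangle, \tag{2.4}
$$

where

$$
\varphi=\int_0^1s\,ds\int_0^1f^N_{\mu\nu}(y+s\lambda q)\,q_\mu\circ dq_\nu,\qquad
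\psi_\mu=\int_0^1(2u-1)\,f^N_{\mu\nu}(y+\lambda q)\circ dq_\nu .
$$

To estimate these integrals, write $dq=\sqrt2\,d\omega-q\,du/(1-u)$ with $\omega$ a Brownian motion. The $L^p$ norm of $q(u)$ is $O(\sqrt{1-u})$. The Burkholder-Davis-Gundy and Hölder inequalities therefore give, for $p\ge2$,

$$
\Big\|\int_0^1g(u,q)\circ dq\Big\|_p\le C_p\sup_u\big\||g|+|\partial_qg|\big\|_{2p}. \tag{2.5}
$$

Hence $\varphi$ and $\psi$ are smooth in the parameters, as elements of every $L^p$.

Each derivative in $y$ or $\lambda$ falls on a field strength and improves its decay by one power. The shift of the argument is controlled by $(1+|y+z|)^{-a}\le(1+|y|)^{-a}(1+|z|)^a$. Every term obtained by differentiating $h$ contains $\psi$ or one of its derivatives, and $|e^{-ieT\varphi}|=1$. Thus

$$
\big|\partial_N^{\,l}\,\partial_y^I\,\partial_\lambda^k\,h\big|\le C\,(1+|\lambda|+T)^{C}\,(1+|y|)^{-\frac12-|I|-k}. \tag{2.6}
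$$

The same bound holds for $\partial_Th$.

The substitution $q\to-q$, $\lambda\to-\lambda$ preserves $\varphi$ and reverses $\psi$, so $h$ is odd in $\lambda$. By Taylor's theorem,

$$
h=\lambda\,h^{(1)}(y,T)+\lambda^3h^{(3)}(y,\lambda,T),\qquad h^{(3)}=\frac12\int_0^1dt\,(1-t)^2\,(\partial_\lambda^3h)(y,t\lambda,T). \tag{2.7}
$$

When (2.7) is inserted in (2.4), the first term comes with the measure $\epsilon\,dT/T$ and the second with $\epsilon^3dT$. The only ultraviolet divergence is therefore proportional to $h^{(1)}(y,0)$.

To identify $h^{(1)}$, take $\delta A=L\,\delta a(\epsilon x)$ with $\delta a$ smooth and of compact support in $\mathbb R^4$. We compute $L^{-4}(4\pi T)^2\,\delta\,{\rm Tr}\,e^{-TH}$ in two ways, and let $\epsilon\to0$ at fixed $T$. Eq. (2.3) gives $e^2T^2\int\delta a\cdot h^{(1)}$. Varying the diagonal of (2.2) gives $\int\delta w(eTf^N)$, because $\langle e^{-ieT\varphi}\rangle=w(eTf^N(y))$ at $\lambda=0$. It follows that

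$$
e^2T^2\,h^{(1)}_\mu=\partial_\nu\big[\nabla_Fw(eTF)\big|_{F=f^N(y)}\big]_{\mu\nu}. \tag{2.8}
$$

In particular $h^{(1)}_\mu(y,0)=-c\,\partial_\nu f^N_{\mu\nu}$. Subtracting this term is the charge renormalization already made in (1.1). The renormalized current is then

$$
j_\mu(x)=\epsilon\,J_\mu(\epsilon x),\qquad J_\mu=\partial_\nu M_{\mu\nu}(f^N)+\epsilon^2\,r_{\epsilon\mu}[f^N], \tag{2.9}
$$

with

$$
r_\epsilon=\frac{e^2}{16\pi^2}\int_0^\infty dT\,e^{-m^2T}\,h^{(3)}(y,\epsilon\sqrt T,T).
$$

By (2.6), *every Taylor coefficient in $N$ of $r_\epsilon[f^N]$ is bounded in $S^{3/2}$, uniformly in $0<\epsilon\le1$ and in the $g_k$.* No weak-field expansion has been used.

### 2.2 Spinor QED

Now $H=-(\gamma\cdot D)^2=-D^2-\frac e2\sigma_{\mu\nu}F_{\mu\nu}$, with $\sigma_{\mu\nu}=\frac i2[\gamma_\mu,\gamma_\nu]$. The action acquires a factor $-\frac12$, and the average acquires the path-ordered spin factor

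$$
\mathcal S=\mathcal P\exp\Big[\frac{eT}2\int_0^1du\;\sigma_{\mu\nu}f^N_{\mu\nu}(y+\lambda q(u))\Big].
$$

Varying the Pauli term adds $eT\int\delta A_\mu\,\partial_\nu\,{\rm tr}\,\sigma_{\mu\nu}K_T(x,x)$ to (2.3). Eq. (2.4) then holds with

$$
h_\mu=-\frac12\,{\rm tr}\Big[\Big\langle\Big(\psi_\mu\mathcal S+\frac{i\lambda}{eT}\,\mathcal S_{,\mu}\Big)e^{-ieT\varphi}\Big\rangle+\frac{\lambda}{eT}\,\frac\partial{\partial y_\nu}\Big\langle\sigma_{\mu\nu}(\mathcal S-1)\,e^{-ieT\varphi}\Big\rangle\Big]. \tag{2.10}
$$

Here $\mathcal S_{,\mu}$ is the derivative of $\mathcal S$ under a displacement of the argument of $f^N$ by $2u-1$ in the direction $\mu$. This $h$ is again odd in $\lambda$ and smooth at $T=0$, and it obeys (2.8) with $w_{\rm spin}$. The argument for (2.6) applies with one additional factor on the right,

$$
E=\Big\|\exp\Big(\sqrt2\,eT\sup_u|f^N(y+\lambda q(u))|\Big)\Big\|_2 .
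$$

This is harmless for $T\le1$, but in a supercritical field it grows faster than $e^{m^2T}$. For $T\ge1$ we therefore proceed differently. Put $\lambda=\epsilon\sqrt T$, and regard $h$ as a function of $(y,\epsilon,N)$ with $|\epsilon|,|N|\le1$.

First, $H\ge0$ for every real field. In the factorization

$$
e^{-TH}=e^{-H/2}\,e^{-(T-1)H}\,e^{-H/2}
$$

the middle factor has norm at most one. The kernel of $e^{-H/2}$ and its covariant derivative are bounded by Gaussians, by (2.2) and (2.5). So $K_T$ and its covariant derivative are bounded uniformly, and $|h|\le CT^{3/2}$.

Second, the path integral bounds the derivatives of $h$ of order $k$ by $C_ke^{c_0T}$, with $c_0$ independent of $k$. On a box of fixed size we have the interpolation inequality [20]

$$
\|h\|_{C^j}\le C\,\|h\|_{C^0}^{1-j/k}\,\|h\|_{C^k}^{j/k}.
$$

Choosing $k$ large shows that any given derivative is $O(e^{m^2T/4})$. In the region $|y|\le C_1T$ a power of $1+|y|$ costs only a power of $T$. There (2.6) therefore holds with an extra factor $e^{m^2T/2}$.

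Third, let $|y|>C_1T$ and $N=0$, with $C_1$ large. Paths with $\sup|\lambda q|<|y|/2$ see only fields with $\sqrt2\,e|f|\le m^2/2$. The other paths have probability at most $Ce^{-c_1|y|^2/T}\le Ce^{-c_1C_1^2T}$, which outweighs the growth of the spin factor. Hence $E\le Ce^{m^2T/2}$.

Thus (2.6) holds at $N=0$ and $|\lambda|\le\sqrt T$ with the extra factor $e^{m^2T/2}$, and all the $T$ integrals still converge. The same interpolation applied to $w_{\rm spin}$ shows that $\mathcal L$ is smooth on real fields. For scalars this is immediate, since $w_{\rm scal}$ is the characteristic function of the area enclosed by the bridge. Eq. (2.9) and the bound on its remainder are now established for both theories.

## 3 The propagator to all orders

### 3.1 Sewing

Let $G_d$ be the Green's function of $-\partial^2$ in $d$ dimensions. Attaching a photon propagator to the current $\epsilon J(\epsilon x)$ produces the field strength $(\mathcal KJ)(\epsilon x)$, where

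$$
(\mathcal KJ)_{\mu\nu}=\partial_\mu G_d*J_\nu-\partial_\nu G_d*J_\mu . \tag{3.1}
$$

All powers of $\epsilon$ cancel, which is the mechanism found in [4].

The map $\mathcal K$ sends bounded subsets of $S^{3/2}$ to bounded subsets of $S^{1/2}$. For $|y|\le1$ put all derivatives on $J$. For $|y|>1$ split the convolution smoothly at a distance of order $|y|/2$ from $y$. Put the derivatives on $J$ in the inner part, and on the kernel $\partial G_d=O(|y|^{1-d})$ in the outer part. Since $d>3/2$, each part is $O(|y|^{-1/2-|I|})$.

On a divergence $J_\mu=\partial_\nu M_{\mu\nu}$ one has $\mathcal KJ=PM$. Here $P$ is the Fourier multiplier $P_{k/|k|}$, with

$$
(P_nM)_{\mu\nu}=n_\mu n_\rho M_{\rho\nu}-n_\nu n_\rho M_{\rho\mu}. \tag{3.2}
$$

This is the projector onto closed two-forms. The rule (1.2) replaces it by its four-dimensional angular average, which is $\frac12$.

Cutting the photon that joins a tree to the open line leaves a loop with any number of smaller trees attached. The sum of our diagrams is therefore the tree-level propagator in the field $f^\epsilon(\epsilon x)$, where $f^\epsilon=f+\sum_{n\ge1}N^nf_n^\epsilon$ solves

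$$
f^\epsilon=f+N\,PM(f^\epsilon)+N\epsilon^2\,\mathcal K\,r_\epsilon[f^\epsilon] \tag{3.3}
$$

as a formal power series. Let $f_n$ be the coefficients obtained when the last term is dropped. With $M'$ the Hessian of $\mathcal L$, the first two are

$$
f_1=PM(f),\qquad f_2=P\big[M'(f)\,PM(f)\big].
$$

We claim that

$$
f_n^\epsilon=f_n+\epsilon^2g_n^\epsilon,\qquad g_n^\epsilon\ \text{bounded in }S^{1/2}\text{ for }0<\epsilon\le1 . \tag{3.4}
$$

Suppose this holds below order $n$. The coefficient of $N^{n-1}$ in $M(f^\epsilon)$ is a polynomial in $f_1^\epsilon,\dots,f^\epsilon_{n-1}$, whose coefficients are derivatives of $M$ at $f$. It lies in $S^{1/2}$ and differs from its value at $\epsilon=0$ by $O(\epsilon^2)$ in that space. Its divergence has the same properties in $S^{3/2}$. The coefficient of $N^{n-1}$ in $r_\epsilon$ is bounded in $S^{3/2}$ by section 2. Applying $\mathcal K$ to both gives (3.4) at order $n$.

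### 3.2 The propagator in configuration space

We put the total field in Fock-Schwinger gauge centred at the origin. The phase in (2.2) is then $e^{-ie\Theta}$, with

$$
\Theta=\int_0^1s\,ds\int_0^1x_\mu(u)\,f^\epsilon_{\mu\nu}\big(\epsilon s\,x(u)\big)\circ dx_\nu(u),
$$

and the scalar propagator is $\int dT\,e^{-m^2T}K_T$. In a constant field this is the known expression [5]

$$
D^{xx'}(F)=e^{\frac{ie}2x\cdot F\cdot x'}\int_0^\infty\frac{dT\,e^{-m^2T}}{(4\pi T)^2}\;{\det}^{-\frac12}\Big[\frac{\sin\mathcal Z}{\mathcal Z}\Big]\,e^{-\frac1{4T}x_-\cdot\mathcal Z\cot\mathcal Z\cdot x_-},\qquad\mathcal Z=eTF. \tag{3.5}
$$

Fix the order $n$. Freeze the functions $g_k^\epsilon$ of (3.4), and consider the field

$$
\Big[f+\sum_{k=1}^nN^k(f_k+t\,g_k)\Big](\epsilon x)
$$

with $\epsilon$ and $t$ as independent parameters. The diagrams correspond to $t=\epsilon^2$, while $\epsilon=t=0$ gives a constant field. By (2.5), the derivatives of $\partial_N^n\langle e^{-ie\Theta}\rangle$ with respect to $\epsilon$ and $t$ are bounded by $C(1+T)^C$ for bounded $x,x'$. By the mean value theorem the two parameter points differ by at most $C\epsilon(1+T)^C$. For $x\ne x'$ this can be integrated over $T$.

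The spinor propagator is $(m-\gamma\cdot D)\int dT\,e^{-m^2T}K_T$. The first two steps of section 2.2, applied in the parameters $(\epsilon,t,N)$, bound the corresponding derivatives by $Ce^{m^2T/4}$ for $T\ge1$. For $T\le1$ the path integral bound suffices.

We arrive at our main result. *For every profile and every $n\ge1$, in scalar and in spinor QED,*

$$
\boxed{\;D_n^{L}(x,x')=\frac1{n!}\,\partial_N^n\,D^{xx'}\Big(F+\sum_{k=1}^nN^kf_k(0)\Big)\Big|_{N=0}+O(1/L)\;} \tag{3.6}
$$

*uniformly on compact sets of points $x\ne x'$.* Here $D$ stands for the propagator of either theory. We denote the limit by $D_n$. The first two orders are

$$
D_1=\Delta\cdot\nabla_FD,\qquad D_2=f_2(0)\cdot\nabla_FD+\tfrac12\,\nabla_F^2D\,[\Delta,\Delta],\qquad\Delta\equiv f_1(0). \tag{3.7}
$$

If $\Delta$ is replaced by $\frac12M(F)$, then $D_1$ reproduces both terms of the configuration-space formula of [5]. The second of them comes from the phase in (3.5).

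### 3.3 The propagator in momentum space

Set $x'=0$ and Fourier transform the limit. For scalars, the $D_n(p)$ are the Taylor coefficients in $N$ of

$$
D(p|F_*)=\int_0^\infty dT\,e^{-m^2T}\,{\det}^{-\frac12}[\cos\mathcal Z_*]\;e^{-Tp\cdot\frac{\tan\mathcal Z_*}{\mathcal Z_*}\cdot p},\qquad\mathcal Z_*=eTF_*, \tag{3.8}
$$

with $F_*=F+\sum_kN^kf_k(0)$. For spinors the same substitution is made in the constant-field propagator of [6].

### 3.4 Summation of the series

So far $F_*$ is a formal series. To sum it, we use the norm

$$
\|g\|=\|g\|_{L^2}+\|g\|_{L^5}+\|\partial g\|_{L^5}
$$

on $\mathbb R^d$. By the Calderón-Zygmund theorem [21], $P$ is bounded on $L^p$ for $1<p<\infty$. Let $c_P$ bound its norm on $L^2$ and $L^5$. Since $5>d$, we also have [20]

$$
\sup|g|\le C\,\|g\|_{L^5}^{1-d/5}\,\|\partial g\|_{L^5}^{d/5}\le c_S\|g\|. \tag{3.9}
$$

Let $\kappa$ be the maximum of the operator norm of $M'(G)$ over $|G|\le2c_S\|f\|$, and assume that

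$$
N\kappa\,c_P\le\tfrac12 . \tag{3.10}
$$

On the ball $\|g\|\le2\|f\|$ the chain rule gives $\|M(g)\|\le\kappa\|g\|$. The map $g\mapsto f+NPM(g)$ therefore preserves this ball, and contracts $L^5$ distances by a factor $\frac12$. The ball is closed in $L^5$. Hence (1.5) has exactly one solution $f_*$ in it.

The $f_k$ and all their derivatives lie in every $L^p$ with $1<p<\infty$, by induction. For small $N$ the partial sum $s_n=f+\sum_{k\le n}N^kf_k$ lies in the ball, and solves (1.5) up to $O(N^{n+1})$ in $L^5$. The contraction property gives $\|f_*-s_n\|_{L^5}=O(N^{n+1})$, and (3.9) then gives $\sup|f_*-s_n|=O(N^{(n+1)/5})$.

Since $n$ is arbitrary, $\sum_nN^nD_n$ *is the asymptotic expansion of* $D(f_*(0))$. At fixed $ef$ the expansion parameter is $N\alpha$.

## 4 Dependence on the profile

### 4.1 The one-loop shift

As a distribution,

$$
-\partial_\mu\partial_\rho G_d=\frac{\delta_{\mu\rho}}d\,\delta^d(y)+{\rm p.v.}\,\frac{\delta_{\mu\rho}-d\,n_\mu n_\rho}{\Omega_d\,|y|^d}.
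$$

Here $n=y/|y|$, the indices run over the $d$ coordinates, and $\Omega_d$ is the area of the unit sphere. Define $R_n=1-2P_n$. This is the action on two-forms of the reflection that reverses $n$. For $d=4$ we obtain

$$
\Delta=\frac12M(F)+\frac1{\pi^2}\,{\rm p.v.}\!\int\frac{d^4y}{|y|^4}\,R_nM(f(y)). \tag{4.1}
$$

The Edwards-Schubert result (1.3) is exactly the contact term. The integral is of the same order in $\alpha$. It is invariant under dilations of the profile, so it does not decrease when the inhomogeneity is moved away. For a static magnetic profile in $d=3$, written in terms of vectors,

$$
\boldsymbol\Delta=\frac23\,\mathbf M(\mathbf B)+\frac1{4\pi}\,{\rm p.v.}\!\int\frac{d^3y}{|y|^3}\,\big[3\mathbf n(\mathbf n\cdot\mathbf M)-\mathbf M\big]. \tag{4.2}
$$

### 4.2 The solenoid

Let $f=B(y_1,y_2)\,dy_1\wedge dy_2$, with an arbitrary cross-section and $B\equiv B(0)>0$. Every two-form of this type is closed, and $M$ preserves the type. So $P$ acts as the identity at every order, and (1.5) becomes algebraic:

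$$
B_*=B+N\,M(B_*),\qquad M(B)=\frac{d\mathcal L}{dB}. \tag{4.3}
$$

Lagrange's inversion theorem gives all orders at once,

$$
D_n=\frac1{n!}\,\frac{\partial^{\,n-1}}{\partial B^{\,n-1}}\Big[M(B)^n\,\frac{\partial D}{\partial B}\Big]. \tag{4.4}
$$

Both $M$ and $D$ are analytic near any $B>0$, so here the series converges for small $N\alpha$. The term $D_1=M\,\partial_BD$ is twice (1.3).

The poles of the summed scalar propagator are the Landau levels $E^2=m^2+p_3^2+(2l+1)eB_*$. For one flavour, the one-loop 1PR shift of the lowest level in a weak field is

$$
\delta E^2=eM(B)\simeq\frac{7\alpha}{360\pi}\Big(\frac{eB}{m^2}\Big)^2eB . \tag{4.5}
$$

This example covers every profile of the form $f=\chi(y)F$ with a scalar envelope $\chi$ and $F\neq0$. The Bianchi identity $d\chi\wedge F=0$ forces $F$ to have rank two, and $\chi$ to depend only on the coordinates of its plane.

### 4.3 Isotropic switching

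One might expect (1.2) to hold when the field is switched off isotropically. To test this, take

$$
A_\mu=-\tfrac12\chi(r)F_{\mu\nu}y_\nu,\qquad r=|y|,\qquad d=4,
$$

with $\chi$ decreasing monotonically from $1$ to $0$. Then

$$
f=(\chi-v)F+v\,R_nF,\qquad v=-\tfrac14r\chi'.
$$

In terms of the self-dual and anti-self-dual parts $F_\pm$, the quartic terms of (1.1) are

$$
\begin{aligned}
\mathcal L_4^{\rm scal}&=\frac{e^4}{2880\pi^2m^4}\Big[3\big(|F_+|^4+|F_-|^4\big)+8|F_+|^2|F_-|^2\Big],\\
\mathcal L_4^{\rm spin}&=\frac{e^4}{1440\pi^2m^4}\Big[-3\big(|F_+|^4+|F_-|^4\big)+22|F_+|^2|F_-|^2\Big].
\end{aligned} \tag{4.6}
$$

Consider scalar QED with a weak self-dual $F$, so that $R_nF$ is anti-self-dual. The self-dual part of $M(f)$ depends only on $r$. It drops out of the integral in (4.1), because $R_n$ has zero angular average. The anti-self-dual part is $v\,[v^2+\frac43(\chi-v)^2]\,R_nM(F)$. Using $R_n^2=1$ and $4v\,dr/r=-d\chi$, we find to leading order in the field

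$$
\Delta=\frac12M(F)\Big\{1+\int_0^1d\chi\,\Big[v^2+\frac43(\chi-v)^2\Big]\Big\}. \tag{4.7}
$$

The integrand is at least $\frac47\chi^2$. Every such profile therefore gives at least $25/21$ times the value (1.3). For the Gaussian $\chi=e^{-r^2}$ one has $v=-\frac12\chi\ln\chi$, and the factor is $217/162$.

### 4.4 Every value occurs

Let $V$ be the space of all constant two-forms for $d=4$, or of the magnetic ones for $d=3$. In both cases $O(d)$ acts irreducibly on $V$. Fix $\eta>0$. Let $\Sigma\subset V$ be the set of values $(PM(g))(0)$, where $g$ runs over the $V$-valued profiles that have compact support, vanish near the origin, and obey $|g|\le\eta$. We show that $\Sigma=V$.

First we show that $\int M(g)\ne0$ for some compactly supported profile with $|g|\le\eta$. Otherwise, scaling the amplitude to zero would give $\int\nabla\mathcal L_4(g)=0$ for all compactly supported closed $g$. Replace $g$ by $g+tg'$, where $g'$ equals a given constant on the support of $g$. Such a $g'$ is obtained by cutting off a linear potential. The term linear in $t$ shows that the Hessian of $\mathcal L_4$ at $g$ has zero integral.

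The trace of this Hessian over $V$ is, however, a nonzero multiple of $|g|^2$. For the two brackets in (4.6) it equals $108|g|^2$ and $72|g|^2$. On magnetic fields $\mathcal L_4$ is a positive multiple of $|\mathbf B|^4$, whose Laplacian is $20|\mathbf B|^2$. This is a contradiction.

Now translate such a $g$ to a distant point $y_0$. Then $(PM(g))(0)$ is the kernel of (4.1) or (4.2) at $y_0$, applied to $\int M(g)$, up to $O(|y_0|^{-d-1})$. Both kernels are invertible matrices, so $\Sigma$ contains some $\sigma\ne0$.

The set $\Sigma$ is invariant under $O(d)$, and under a change of sign because $M$ is odd. It is also closed under addition. Indeed, a dilation makes two supports disjoint without changing either value, and $M$ is additive on disjoint supports.

Consequently $\Sigma$ contains the curves $\theta\mapsto O(e^{\theta X}\sigma-\sigma)$, for all $O\in O(d)$ and all rotation generators $X$. Their tangents at $\theta=0$ span a nonzero invariant subspace, which must be $V$. By the inverse function theorem, sums of such curves cover a neighbourhood of zero. Being an additive group, $\Sigma$ is all of $V$.

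It follows that *any compactly supported $V$-valued profile can be modified, outside an arbitrarily large ball and by a field smaller than $\eta$, so that $\Delta$ takes any prescribed value in $V$.* This includes both zero and $\frac12M(F)$. No formula in terms of $F$ alone can therefore give the constant-field limit for all profiles.

## 5 The strong-field limit

The leading logarithm escapes this ambiguity. We take $f=|F|\hat f$ with $\hat f$ fixed, and let $\Lambda=e|F|/m^2$ become large. In scalar QED the profile is arbitrary. In spinor QED we take it to be static and magnetic, a property that $M$ and $P$ preserve.

On these fields $\nabla w$ and $\nabla^2w$ are bounded. For scalars this holds because $w$ is a characteristic function with finite moments. For spinors it follows from $w=-2z\coth z$, with $z=eT|\mathbf B|$. Near zero, $\nabla w(\mathcal Z)+c\mathcal Z=O(|\mathcal Z|^3)$. Differentiate (1.1) at a field $G$ and split the integral at $T=1/(e|G|)$. This gives, uniformly in $G$,

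$$
M(G)=\alpha\beta_1\ln\Big(1+\frac{e|G|}{m^2}\Big)G+O(\alpha|G|),\qquad|M'(G)|\le C\alpha\ln\Big(2+\frac{e|G|}{m^2}\Big), \tag{5.1}
$$

where $\beta_1=c/4\pi$ equals $1/12\pi$ for scalars and $1/3\pi$ for spinors.

Define $\rho$ by

$$
M(|F|g)=|F|\,\big[\alpha\beta_1\ln\Lambda\;g+\rho(g)\big].
$$

For bounded $g$ and $\Lambda\ge2$, eq. (5.1) implies

$$
|\rho(g)|\le C\alpha|g|\,\big(1+\big|\ln(|g|+\Lambda^{-1})\big|\big)\le C\alpha|g|^{2/5},\qquad|\rho'(g)|\le C\alpha\ln\Lambda . \tag{5.2}
$$

The logarithmic term is proportional to the field itself. That field is closed, so $P$ leaves the term unchanged:

$$
\Delta=\alpha\beta_1\ln\Lambda\;F+|F|\,\big(P\rho(\hat f)\big)(0).
$$

Split the principal value integral for the last term at $|y|=1/\ln\Lambda$. The inner part is $O(\alpha)$ by the bound on $\rho'$. The outer part is $O(\alpha\ln\ln\Lambda)$ by the bound on $\rho$. Thus, *for every such profile,*

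$$
\Delta=\alpha\beta_1\ln\Big(\frac{e|F|}{m^2}\Big)F+O\big(\alpha|F|\ln\ln\Lambda\big). \tag{5.3}
$$

If the profile is constant near the origin, the error is $O(\alpha|F|)$. Eq. (1.3) gives only half of the leading term. In particular, for one flavour the 1PR shift of the lowest scalar Landau level is $\delta E^2\sim\frac\alpha{12\pi}\,eB\ln(eB/m^2)$, whatever the shape of the magnet.

To sum these logarithms, let $N\alpha\to0$ at fixed $\xi=N\alpha\beta_1\ln\Lambda$. By (5.1), $N\kappa\le C\xi+O(N\alpha)$ with a numerical constant $C$. Condition (3.10) therefore holds for $\xi\le\xi_0$ and small $N\alpha$, where $0<\xi_0<1$ does not depend on the profile.

The solution $g=f_*/|F|$ obeys $Pg=g$ and $\|g\|\le2\|\hat f\|$, and (1.5) becomes

$$
(1-\xi)\,g=\hat f+N\,P\rho(g).
$$

By (5.2), $\|\rho(g)\|_{L^5}\le C\alpha\|g\|_{L^2}^{2/5}$. Hence $g-\hat f/(1-\xi)$ is $O(N\alpha)$ in $L^5$, while its gradient stays bounded in $L^5$. Eq. (3.9) now gives

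$$
F_*=\frac{F}{1-N\alpha\beta_1\ln(e|F|/m^2)}+O\big(|F|\,(N\alpha)^{1/5}\big). \tag{5.4}
$$

At leading logarithmic order, the tadpoles thus multiply the field by $\alpha(e|F|)/\alpha$, where $\alpha(\mu^2)$ is the one-loop running coupling. The same denominator occurs in the resummed Lagrangians of [9, 10].

## 6 Summary and outlook

We have obtained the constant-field limit of the scalar and spinor propagators dressed with arbitrary trees of one-loop tadpoles, with an error bound at each order and no restriction on the field strength. The limit is the constant-field propagator in the field $F_*$ of (1.5).

This confirms that reducible diagrams survive in the limit, as found in [4, 5]. The formula of [5], however, is only the contact term of (4.1). The remaining term depends on how the field is switched off, and can take any value. The answer is independent of the details of the profile in two cases of interest: for solenoids, and for the leading strong-field logarithm. In both, the one-loop term is twice the one given by the rule (1.2).

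Our derivation has three limitations. It applies to real Euclidean fields, which include physical static magnetic fields but not electric fields that create pairs. It does not include loops with internal photon lines. Finally, the limit $L\to\infty$ is taken order by order, and for a general profile we have shown only that the resulting series is asymptotic to (1.5).

Other results that rely on (1.2), such as the reducible parts of the photon polarization tensor [7] and of the photon-graviton amplitude [11], should be re-examined in the same way. It would also be useful to have the real-time version of (1.5), in which the projector is built from the Feynman or the retarded propagator.
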